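\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Runge type approximation theorems]{Runge type approximation theorems for arbitrary partial differential operators in two variables and for the wave operator}
\author{Claude}
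\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a geometric characterization of the Runge approximation property on $P$-convex sets for every constant coefficient operator $P(D)$ in two variables. For non-elliptic $P$, approximation is possible if and only if the components of the smaller set can be taken apart by successive cuts along characteristic lines of each weakly hyperbolic irreducible factor of $P$. Whenever it is possible, it can be achieved at a cost of at most $\exp(C\varepsilon^{-1}\log^q(1/\varepsilon))$, and this bound is optimal up to the value of $q$. We also determine all rotation invariant Runge domains of the wave operator in any number of spatial variables. The answer depends on the parity of the dimension.\\

\noindent Keywords: Runge type approximation theorems; Cost of approximation; Partial differential operators; Wave operator; Huygens' principle\\

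\noindent MSC 2020: 35A35, 35E20, 35E10, 35L05
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By Runge's theorem, the holomorphic functions on a planar open set $X$ are dense among those on an open subset $Y$ precisely when no compact component of $\C\setminus Y$ lies in $X$. Lax \cite{Lax} and Malgrange \cite{Malgrange} proved that the same criterion governs all elliptic operators with constant coefficients, and Browder \cite{Browder} treated variable coefficients.

For general operators, Malgrange and Tr\`eves \cite{Treves} reduced the approximation problem to a question about supports. Geometric answers are available for special classes: the heat operator \cite{Jones} (see \cite{EGP} for variable coefficients), operators with a single characteristic direction \cite{Kalmes21}, subspace elliptic operators and products of first order operators \cite{DK}, and, most recently, a class of operators whose characteristic cone is a linear subspace \cite{CK}. Criteria of this kind forbid holes in certain affine subspaces, and their necessity rests on zero solutions supported near these subspaces. Such solutions need not exist. To our knowledge, no characterization was known even for the Klein--Gordon operator in one spatial variable, although H\"ormander settled the companion problem of solvability for all operators in the plane \cite[Theorem 10.8.3]{H2}. For the wave operator in several spatial variables, the approximation problem was raised by Debrouwere and Kalmes \cite{DK}.

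A second question concerns the \emph{cost} of approximation, that is, the size of the approximant in terms of the error $\varepsilon$. It has been studied for second order elliptic operators by R\"uland and Salo \cite{RS} and for the Schr\"odinger operator by Enciso and Peralta-Salas \cite{EP}; see also the work of Laurent and L\'eautaud \cite{LL} on approximate control. In \cite{DK} a cost $C\varepsilon^{-s}$ is obtained for several classes of constant coefficient operators under additional geometric hypotheses.

In this paper we characterize the approximation property and bound its cost for all operators in two variables, and we solve the approximation problem for the wave operator on rotation invariant sets.

For $P\in\C[\xi_1,\ldots,\xi_d]$ and $X\subseteq\R^d$ open, $\E_P(X)$ denotes the Fr\'echet space of smooth solutions of $P(D)f=0$ on $X$, where $D=-i\partial$. Its seminorms are
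\[
\|f\|_{K,r}=\max_{x\in K,\,|\alpha|\le r}|\partial^\alpha f(x)|,\qquad K\subseteq X\text{ compact},\ r\in\N_0,
\]
and $\|f\|_K=\|f\|_{K,0}$. As in \cite{Treves,Kalmes21,DK}, we work with sets that are \emph{$P$-convex} (for supports), which means that $P(D)$ is surjective on $\E(X)$. A planar open set is $P$-convex if and only if every characteristic line meets each of its components in an interval, possibly empty \cite[Theorem 10.8.3]{H2}.

A non-constant polynomial in two variables is \emph{weakly hyperbolic} if its principal part is a constant multiple of a product of real linear forms. We say that a line \emph{splits} a family of sets if it meets none of them and each of the two open half-planes it bounds contains one of them. Our first result is the counterpart of the Lax--Malgrange theorem for non-elliptic operators in the plane.

\begin{theorem}\label{thm:A}
Let $P\in\C[\xi_1,\xi_2]\setminus\{0\}$ be non-elliptic. Let $Y\subseteq X\subseteq\R^2$ be open and $P$-convex, with $X$ connected. The following statements are equivalent:
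\begin{itemize}
\item[(i)] The restriction map $\E_P(X)\to\E_P(Y)$ has dense range.
\item[(ii)] For every weakly hyperbolic irreducible factor $Q$ of $P$, every finite family of at least two components of $Y$ is split by a characteristic line of $Q$.
\end{itemize}
\end{theorem}

\noindent If $X$ is disconnected, the theorem applies to each of its components. For a factor $Q$ with one characteristic direction, (ii) says that no characteristic line of $Q$ meets two components of $Y$, in agreement with \cite{Kalmes21} and \cite[Theorem 3.6]{DK}. In general the answer is of a different nature. A factor such as $\xi_1(\xi_1^2+\xi_2^2)+1$ imposes no condition on a $P$-convex set, although it has real characteristics. Lower order terms matter: two disjoint open discs centered on the $x_1$-axis satisfy (ii) for $\partial_1\partial_2+1$, but not for $\partial_1\partial_2$. Finally, (ii) cannot be tested on pairs of components. For $\partial_1\partial_2+1$, approximation holds on the union of any three of the rectangles
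\[
(0,2)\times(0,1),\quad(2,3)\times(0,2),\quad(1,3)\times(2,3),\quad(0,1)\times(1,3),
\]
but fails on the union of all four.

Next, we show that in the plane approximation always comes with an explicit cost.

\begin{theorem}\label{thm:B}
Let $P$ and $Y$ be as in Theorem \ref{thm:A} and suppose that \textup{(ii)} holds. For every compact $K\subseteq Y$ there is a compact $L\subseteq Y$ such that for all compact $M\subseteq\R^2$ and $r_1,r_2\in\N_0$ there are $C,q>0$ with
\begin{gather*}
\forall f\in\E_P(Y),\ \varepsilon\in(0,1/2)\ \exists h_\varepsilon\in\E_P(\R^2):\\
\|f-h_\varepsilon\|_{K,r_1}\le\varepsilon\|f\|_{L,r_1+1}\quad\text{and}\quad\|h_\varepsilon\|_{M,r_2}\le\exp\Big(\frac C\varepsilon\log^q\frac1\varepsilon\Big)\|f\|_L .
\end{gather*}
\end{theorem}

\noindent Example \ref{ex:cost} shows that one cannot take $q<1$ in general. In particular, the cost may exceed $e^{C/\varepsilon}$ for every $C$. We do not determine the best $q$.

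We now turn to $\Box=\partial_t^2-\Delta_x$ on $\R^{1+n}$. If $Y\subseteq\R^{1+n}$ is invariant under the action of $O(n)$ on $x$, we put $Y^*=\{(t,r)\in\R^2\,;\,(t,r,0,\ldots,0)\in Y\}$. The lines $t\pm r=c$ are called \emph{light lines}.

\begin{theorem}\label{thm:C}
Let $n\ge2$ and let $Y\subseteq\R^{1+n}$ be open and $O(n)$-invariant. The following statements are equivalent:
\begin{itemize}
\item[(i)] $Y$ is $\Box$-convex and the restriction map $\E_\Box(\R^{1+n})\to\E_\Box(Y)$ has dense range.
\item[(ii)] If $n$ is odd: every light line meets $Y^*$ in an interval.

\noindent If $n$ is even: every light line meets each component of $Y^*$ in an interval, and every finite family of at least two components of $Y^*$ is split by a light line.
\end{itemize}
\end{theorem}

\noindent Thus $\Box$ behaves like the planar wave operator when Huygens' principle holds, and like the planar Klein--Gordon operator when it does not. For instance, the set of points at distance less than $1/10$ from one of the spheres $t=|x|=1$ and $t=|x|=3$ satisfies (i) exactly for even $n$. The tube $(0,T)\times\{R<|x|<R'\}$ satisfies (i) exactly for $T\le 2R$. Without the symmetry assumption we have no characterization.

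Our proofs use the global structure of the complex curves $\{Q=0\}$. The idea that irreducibility carries information from one branch at infinity to all others goes back to John's work on compactly supported Cauchy data \cite{John}; see also \cite{Brodda}. The obstruction to approximation is built from a version of Krichever's vector Baker--Akhiezer functions \cite{Krichever}. The estimate on a single component is derived from \cite{DK}.

Section \ref{sec:prelim} contains preliminaries and an outline of the argument. We construct the obstruction in Section \ref{sec:obstruction} and prove the main estimate in Section \ref{sec:separation}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:plane}, and Theorem \ref{thm:C} in Section \ref{sec:wave}.

\section{Preliminaries and outline of the proof strategy}\label{sec:prelim}

We write $P_m$ for the principal part of $P$, $\check P(\xi)=P(-\xi)$, and $E_\zeta(x)=e^{i\langle x,\zeta\rangle}$. Positive constants $c,C$ may change from line to line. If $Q$ is irreducible and $f\in\E'(\R^d)$, then by \cite[Theorem 7.3.2]{H1}
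\begin{equation}\label{eq:division}
f\in\check Q(D)\E'(\R^d)\iff\langle f,E_\zeta\rangle=0\text{ for all }\zeta\in\C^d\text{ with }Q(\zeta)=0 .
\end{equation}
The reduction to supports mentioned above reads as follows, see \cite[Theorem 26.1]{Treves} and \cite[Theorem 6]{Kalmes21}.

\begin{proposition}\label{prop:treves}
Let $P\neq0$ and let $Y\subseteq X\subseteq\R^d$ be open, with $X$ $P$-convex. The following statements are equivalent:
\begin{itemize}
\item[(i)] $Y$ is $P$-convex and $\E_P(X)\to\E_P(Y)$ has dense range.
\item[(ii)] If $\varphi\in\E'(X)$ and $\supp\check P(D)\varphi\subseteq Y$, then $\supp\varphi\subseteq Y$.
\item[(iii)] The same holds for all $\varphi\in\D(X)$.
\end{itemize}
\end{proposition}

Until the end of Section \ref{sec:plane}, $P$ is a non-zero, non-elliptic polynomial in two variables. We first treat connected sets. The next two lemmas are variants of arguments in \cite[Theorem 10.8.3]{H2} and \cite{Kalmes12}.

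\begin{lemma}\label{lem:cone}
Let $Y\subseteq\R^2$ be open, connected and $P$-convex, and let $x\notin Y$. One can choose a direction vector of each characteristic line through $x$ so that these vectors generate a closed convex cone $A$ which contains no line and satisfies $(x+A)\cap Y=\emptyset$. In particular, $Y$ is simply connected.
\end{lemma}

\begin{proof}
The directions $(y-x)/|y-x|$, $y\in Y$, form a connected open subset of the circle. If $v$ is a unit vector along a characteristic line, this set does not contain both $v$ and $-v$. Its complement is therefore a closed arc containing one of $\pm v$ for each such $v$. If this arc is longer than $\pi$, replace it by a subarc of length $\pi$. Now choose one vector of each pair in the arc. The last assertion holds because $\R^2\setminus Y$ is a union of half-lines.
\end{proof}

Let $P^+(\xi_1,\xi_2,\xi_3)=P(\xi_1,\xi_2)$. Following \cite[Definition 4.1]{DK}, a pair $K\subseteq L$ of compact sets is \emph{augmentedly $P$-locating for $\R^2$} if for all $a\le b$ and $f\in\E'(\R^3)$
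\[
\supp\check P^+(D)f\subseteq K\times[a,b]\ \Longrightarrow\ \supp f\subseteq L\times[a,b],
\]
and the same holds with $\singsupp$ in place of $\supp$.

\begin{lemma}\label{lem:locating}
Let $Y\subseteq\R^2$ be open, connected and $P$-convex. For every compact $K\subseteq Y$ there is a compact $L\subseteq Y$ such that $(K,L)$ is augmentedly $P$-locating for $\R^2$. In particular, if $\varphi\in\E'(\R^2)$ and $\supp\check P(D)\varphi\subseteq Y$, then $\supp\varphi\subseteq Y$.
\end{lemma}

\begin{proof}
We first show that for a unit vector $N$ with $P_m(N)\ne0$
\begin{equation}\label{eq:sigma}
\sup_{|\eta|\le t}|P(\xi+\eta)|\le C\sup_{|s|\le t}|P(\xi+sN)|,\qquad\xi\in\R^2,\ t\ge1 .
\end{equation}
We may assume that $N=(0,1)$ and $P(\xi)=\prod_{j=1}^m(\xi_2-\lambda_j(\xi_1))$ with $\lambda_j$ continuous on $\R$. By their Puiseux expansions, the $\lambda_j$ have bounded derivatives near $\pm\infty$, so $|\lambda_j(s)-\lambda_j(s')|\le C(1+|s-s'|)$. Hence the left side of \eqref{eq:sigma} is at most $C\prod_j(|\xi_2-\lambda_j(\xi_1)|+t)$. There is $s\in[-t,t]$ with $|\xi_2+s-\lambda_j(\xi_1)|\ge t/(2m)$ for all $j$, and for this $s$ the product is at most $C|P(\xi+sN)|$.

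Choose $\delta>0$ with $K+B(0,\delta)\subseteq Y$ and let $L=\{x\in\ch K\,;\,B(x,\delta)\subseteq Y\}$. Let $\check P^+(D)f$ vanish (respectively, be smooth) outside $K\times[a,b]$. By the theorems of supports and singular supports, $f$ vanishes (is smooth) outside $\ch K\times[a,b]$. Let $x\notin Y$ and let $A$ be as in Lemma \ref{lem:cone}. The convex open set $\Omega=x+A+B(0,\delta)$ misses $K$. Choose $\theta\in\R^2$ with $\langle\cdot,\theta\rangle>0$ on $A\setminus\{0\}$, and $R$ so large that $f=0$ on $\Omega_1\times\R$, where $\Omega_1=\{y\in\Omega\,;\,\langle y,\theta\rangle>R\}$. Every characteristic line that meets $\Omega$ meets $\Omega_1$. So a plane that meets $\Omega\times\R$ but not $\Omega_1\times\R$ has a normal $(N,0)$ with $P_m(N)\ne0$. Such a plane is non-characteristic for $\check P^+$, and \eqref{eq:sigma} shows that H\"ormander's number $\sigma_{\check P^+}((N,0))$ is positive. By the continuation theorems for pairs of convex sets \cite[Theorem 8.6.8]{H1}, \cite[Corollary 11.3.7]{H2}, $f$ vanishes (is smooth) on $\Omega\times\R\supseteq B(x,\delta)\times\R$. This proves the first assertion. For the second, take $f=\varphi\otimes\delta_0$.
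\end{proof}

\begin{proposition}\label{prop:connected}
Let $Y\subseteq\R^2$ be open, connected and $P$-convex. For every compact $K\subseteq Y$ there is a compact $L\subseteq Y$ such that for all compact $M\subseteq\R^2$ and $r_1,r_2\in\N_0$ there are $s,C>0$ with
\begin{gather*}
\forall f\in\E_P(Y),\ \varepsilon\in(0,1)\ \exists u\in\E_P(\R^2):\\
\|f-u\|_{K,r_1}\le\varepsilon\|f\|_{L,r_1+1}\quad\text{and}\quad\|u\|_{M,r_2}\le C\varepsilon^{-s}\|f\|_L .
\end{gather*}
\end{proposition}

\begin{proof}
According to \cite[Proposition 5.1]{DK} with $X=\R^2$, this holds with $L=\overline{Y_2}$ provided that $\E_P(\R^2)\to\E_P(Y)$ has dense range and $Y_1\subseteq Y_2$ are relatively compact open neighborhoods of $K$ in $Y$ such that $(\overline{Y_1},\overline{Y_2})$ is augmentedly $P$-locating for $\R^2$. These hypotheses are supplied by Lemma \ref{lem:locating} and Proposition \ref{prop:treves}.
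\end{proof}

From now on the coordinates are chosen so that $P_m(0,1)\neq0$. Write $P=\prod_iQ_i^{m_i}$ with non-proportional irreducible $Q_i$, and let $V_i\subseteq\C^2$ be the zero set of $Q_i$. By the fundamental principle (\cite[Chapter VII]{Ehrenpreis}, see also \cite[Section 15.3]{H2}), the elements of $\E_P(\R^2)$ are precisely the functions
\begin{equation}\label{eq:FP}
u(x)=\sum_i\sum_{j<m_i}\int_{V_i}x_2^jE_\zeta(x)\,d\mu_{ij}(\zeta),
\end{equation}
where the $\mu_{ij}$ are measures with $\int(1+|\zeta|)^Re^{R|\Im\zeta|}\,d|\mu_{ij}|<\infty$ for all $R$. Such families of measures form a Fr\'echet space. By the open mapping theorem, for every $R$ there are $M',r',C$ such that each $u$ has a representation with
\begin{equation}\label{eq:FPbound}
\sum_{i,j}\int e^{R|\Im\zeta|}\,d|\mu_{ij}|\le C\|u\|_{M',r'} .
\end{equation}

Let $Q$ be one of the $Q_i$. We may assume that it is monic in $\zeta_2$. Its zero set $V$ has a normalization $\widetilde V$, which is a compact \emph{connected} Riemann surface $\Sigma$ with finitely many points removed. We call these points the \emph{ends}, and we regard functions on $\C^2$ as functions on $\widetilde V$. Near an end $p$ there is a coordinate $w$, defined for $|w|\ge R_0\ge1$, in which
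\begin{equation}\label{eq:end}
\zeta_1=w^\nu,\qquad\zeta_2=\kappa_p\zeta_1+O(|\zeta_1|^\varrho).
\end{equation}
Here $\nu=\nu_p\in\N$, and $\varrho\in(0,1)$ is fixed. The numbers $\kappa_p$ are exactly the zeros of the principal part of $Q$ on the line $\{1\}\times\C$. Thus $Q$ is weakly hyperbolic if and only if all $\kappa_p$ are real. The characteristic lines of $Q$ are the level lines of the functions $\pi_p(x)=x_1+\kappa_px_2$ with $\kappa_p$ real.

We can now describe the strategy. Let $f_k$ be distributions supported in distinct components of $Y$ and put $g_k(\zeta)=\langle f_k,E_\zeta\rangle$. If $\sum f_k$ annihilates the global solutions, then $\sum g_k=0$ on $V$. In view of Proposition \ref{prop:connected}, the issue is whether this forces each $g_k$ to vanish. A splitting line breaks the relation into two at one end, hence on all of $\widetilde V$. An end with non-real $\kappa_p$ does so without any geometric hypothesis. If neither is available, there are many relations near each end, and these can be glued to a global one.

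\section{An obstruction to Runge type approximation}\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
Let $Q$ be irreducible and weakly hyperbolic. Let $Y_1,\ldots,Y_l$, $l\ge2$, be disjoint, non-empty, connected open sets that are not split by any characteristic line of $Q$. Then there are $f_k\in\E'(Y_k)$ such that $\langle f_1+\cdots+f_l,E_\zeta\rangle=0$ for all $\zeta\in V$, while $\langle f_1,E_\zeta\rangle\ne0$ for some $\zeta\in V$.
\end{proposition}

\begin{proof}
For every end $p$, the union of the open intervals $\pi_p(Y_k)$ is an interval. Hence there are non-empty connected compact sets $K_k\subseteq Y_k$ such that $\bigcup_k\pi_p(K_k)$ is an interval for every $p$. Fix $\delta>0$ with $K_k+\overline B(0,2\delta)\subseteq Y_k$ for all $k$. Choose points $a_1,\ldots,a_r\in\bigcup_k K_k$, at least one in each $K_k$, so densely that for every $p$ the numbers $\pi_p(a_\alpha)$, arranged in increasing order, have gaps at most $\delta$.

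\textsc{Auxiliary Claim:} \emph{There are holomorphic functions $g_1,\ldots,g_r$ on $\widetilde V$ such that $\sum_\alpha g_\alpha=0$, $\sum_{a_\alpha\in Y_1}g_\alpha\not\equiv0$, and the functions $h_\alpha=e^{-i\langle a_\alpha,\zeta\rangle}g_\alpha$ satisfy}
\begin{equation}\label{eq:BA}
|h_\alpha|\le C\exp(\delta|\Im\zeta_1|+C|\zeta_1|^\varrho)\quad\text{on }\widetilde V .
\end{equation}

\emph{Proof of the auxiliary claim.} Let $F=\{b\in\C^r\,;\,\sum b_\alpha=0\}$. For an end $p$, order the indices so that $t_j=\pi_p(a_{\alpha_j})$ is non-decreasing in $j$. The differences $b^j=e_{\alpha_j}-e_{\alpha_{j+1}}$, $1\le j<r$, of the standard unit vectors form a basis of $F$. Define a holomorphic map $M_p$ from a punctured neighborhood of $p$ into $GL(F)$ by
\[
M_pb^j=e^{it_j\zeta_1}b^j .
\]
The $M_p$ are the transition functions of a holomorphic vector bundle $\mathcal F$ on $\Sigma$. Its sections are the $F$-valued holomorphic functions $g$ on open subsets of $\widetilde V$ for which $M_p^{-1}g$ is holomorphic at $p$, for each end $p$ in the domain considered.

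Since $l\ge2$, the functional $\ell(b)=\sum_{a_\alpha\in Y_1}b_\alpha$ takes a non-zero value at some $b^0\in F$. Fix $y_0\in\widetilde V$ and a local coordinate $s$ vanishing at $y_0$. As $\dim H^1(\Sigma,\mathcal F)<\infty$ (see \cite[\S29]{Forster}), a non-trivial linear combination of $s^{-1}b^0,s^{-2}b^0,\ldots$ is the principal part of a meromorphic section $g$ of $\mathcal F$ with no other pole. Then $\ell(g)$ has a pole at $y_0$, so $\ell(g)\not\equiv0$. After multiplication by a power of $\zeta_1-\zeta_1(y_0)$, the function $g=(g_1,\ldots,g_r)$ is holomorphic on $\widetilde V$, and near each end
\[
g=\sum_{j<r}\gamma_je^{it_j\zeta_1}b^j
\]
with polynomially bounded $\gamma_j$. The component $g_{\alpha_j}$ involves only $t_{j-1}$ and $t_j$, which lie within $\delta$ of $\pi_p(a_{\alpha_j})$. Since $\langle a_\alpha,\zeta\rangle=\pi_p(a_\alpha)\zeta_1+O(|\zeta_1|^\varrho)$ by \eqref{eq:end}, we obtain \eqref{eq:BA}. The claim is proved.

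Fix $\varrho'\in(\varrho,1)$. The Fourier transform of a suitable Gevrey function supported in $[-\delta,\delta]$ is an entire function $\psi\ne0$ with $|\psi(\tau)|\le C\exp(\delta|\Im\tau|-|\tau|^{\varrho'})$. For $\tau$ outside a finite set, define
\[
H_\alpha(\tau,\zeta_2)=\psi(\tau)\sum_{y\in\widetilde V,\ \zeta_1(y)=\tau}h_\alpha(y)\frac{Q(\tau,\zeta_2)}{\zeta_2-\zeta_2(y)} .
\]
This is a polynomial in $\zeta_2$. Its coefficients are single-valued, holomorphic and locally bounded in $\tau$, hence entire, and by \eqref{eq:BA} they are $O(e^{2\delta|\Im\tau|})$. By the Paley--Wiener--Schwartz theorem there is a distribution $\phi_\alpha$, supported in the segment $a_\alpha+[-2\delta,2\delta]\times\{0\}$, with $\langle\phi_\alpha,E_\zeta\rangle=e^{i\langle a_\alpha,\zeta\rangle}H_\alpha(\zeta)$. On $\widetilde V$ only one term of the sum survives, and
\[
\langle\phi_\alpha,E_\zeta\rangle=\psi(\zeta_1)\,\partial_2Q(\zeta)\,g_\alpha .
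\]
The factor $\psi(\zeta_1)\partial_2Q(\zeta)$ does not depend on $\alpha$ and is not identically zero on $\widetilde V$. So $f_k=\sum_{a_\alpha\in Y_k}\phi_\alpha$ has the required properties.
\end{proof}

\section{An auxiliary quantitative separation result}\label{sec:separation}

Throughout this section $Q$ is irreducible. We first show that smallness propagates from one end to the whole curve, with a logarithmic loss.

\begin{lemma}\label{lem:propagation}
Let $A>0$ and let $p$ be an end. For all sufficiently large $S$ the following holds. Let $h$ be holomorphic on $\widetilde V$ with $|h|\le e^{A(1+|\zeta|)}$. Suppose that, for some $R\in[3R_0,S^2]$, the mean value of $\log|h|$ over the circle $|w|=R$ at $p$ is at most $-S$. Then $|h|\le e^{-S'}$ for $|\zeta|\le S'$, where $S'=S/\log^3S$.
\end{lemma}

\begin{proof}
The mean value of $\log|h|$ over $|w|=r$ is convex in $\log r$ and is at most $C$ for $r=R_0$. It is therefore at most $-cS/\log S$ for $2R_0\le r\le3R_0$. Fix $r_0$ so large that $\{|\zeta_1|\le r_0\}$ contains this annulus and $\{|\zeta_1|\ge r_0\}$ consists of disjoint punctured discs around the ends. The set $\{|\zeta_1|<2r_0\}\subseteq\widetilde V$ is connected, and $u=\log|h|-C$ is subharmonic and negative there. The sub-mean value inequality, applied along chains of discs, bounds $\sup_{|\zeta_1|\le r_0}u$ by a fixed positive multiple of the integral of $u$ over the annulus. Thus $\log|h|\le-cS/\log S$ for $|\zeta_1|\le r_0$.

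At each end we now apply the three circles theorem between $|\zeta_1|=r_0$ and $|\zeta_1|=2S'$. For $|\zeta_1|\le S'$ the inner circle has weight at least $c/\log S$. Hence $\log|h|\le-cS/\log^2S+CS'\le-S'$ there.
\end{proof}

\begin{proposition}\label{prop:separation}
Let $Y_1,\ldots,Y_l$ be disjoint simply connected domains in $\R^2$. If $Q$ is weakly hyperbolic, assume that every subfamily with at least two members is split by a characteristic line of $Q$. Let $K_k\subseteq Y_k$ be compact, $r\in\N_0$ and $A>0$. Then there are $q,T_0>0$ with the following property. Let
\[
\phi_k=\sum_{|\alpha|\le r}\partial^\alpha\mu_{k\alpha},\qquad g_k(\zeta)=\langle\phi_k,E_\zeta\rangle,
\]
where the $\mu_{k\alpha}$ are measures on $K_k$ of total variation at most $A$. If $T\ge T_0$ and
\begin{equation}\label{eq:small}
|g_1+\cdots+g_l|\le e^{-T}\quad\text{on }V\cap\{|\zeta|\le T\},
\end{equation}
then $|g_k|\le e^{-T'}$ on $V\cap\{|\zeta|\le T'\}$ for every $k$, where $T'=T/\log^qT$.
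\end{proposition}

\begin{proof}
All constants below are independent of $T$ and of the measures. We have $|g_k|\le e^{C(1+|\zeta|)}$. We argue by induction on $l$, the case $l=1$ being trivial. For $l\ge2$ it suffices to prove the conclusion for the sum of the $g_k$ over one non-empty proper subfamily. Indeed, by \eqref{eq:small} it then holds for the complementary sum with a larger $q$, and the induction hypothesis applies to both subfamilies.

\textsc{Case 1:} \emph{$Q$ is weakly hyperbolic.} Let $\pi_p=t$ be a splitting line. Let $g'$ and $g''$ be the sums of the $g_k$ over the sets in $\{\pi_p<t\}$ and in $\{\pi_p>t\}$, respectively. Choose $\delta>0$ with $|\pi_p-t|\ge\delta$ on all $K_k$. By \eqref{eq:end}, near $p$ the function
\[
B=\exp(-t\Im\zeta_1-\delta|\Im\zeta_1|+C|\zeta_1|^\varrho)
\]
bounds $|g'|$ where $\Im\zeta_1\le0$, and bounds $|g''|$ where $\Im\zeta_1\ge0$. For small fixed $\theta>0$ we have $|\zeta|\le T$ and $B\ge e^{-T}$ on the circle $|\zeta_1|=\theta T$ at $p$. So \eqref{eq:small} gives $|g'|\le2B$ on the whole circle. The mean value of $\log|g'|$ over it is thus at most $-\frac2\pi\delta\theta T+CT^\varrho\le-cT$, and Lemma \ref{lem:propagation} applies to $g'$.

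\textsc{Case 2:} \emph{$\kappa_p\notin\R$ for some end $p$.} The map $z(x)=x_1+\kappa_px_2$ identifies $\R^2$ with $\C$. We may assume that the $K_k$ are closed Jordan domains, so that the complement of their union is connected. Let $\mu=\sum_{k,\alpha}|\mu_{k\alpha}|$. By \eqref{eq:end}, near $p$
\[
g_k(w)=\int_{K_k}e^{iz(x)w^\nu}a(x,w)\,d\mu(x),\qquad|a(x,w)|\le\exp(C|w|^{\nu\varrho}),
\]
with $a$ holomorphic in $|w|\ge R_0$. For $j\in\Z$ and $\Im y<0$ put
\[
b_j(x,y)=\int_{R_0}^\infty e^{-iyw^\nu}a(x,w)w^j\,dw .
\]
Replace the path of integration by the arc from $R_0$ to $R_0e^{i\theta}$ followed by the ray $\arg w=\theta$. The new integral converges for $\Im(ye^{i\nu\theta})<0$. As $\theta$ varies, this continues $b_j(x,\cdot)$ along every path in $\C\setminus\{0\}$. The continuation is bounded by $C^{|j|+1}|j|!$ on each compact subset of the universal cover. When $y$ winds $\nu$ times around $0$ in the positive sense, $\theta$ decreases by $2\pi$, so $b_j$ changes by
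\begin{equation}\label{eq:monodromy}
-\oint_{|w|=R_0}e^{-iyw^\nu}a(x,w)w^j\,dw .
\end{equation}

Let $g=g_1+\cdots+g_l$. By \eqref{eq:small} and the growth of $g$, we have $|g(w)|\le\exp(-cT+C_1|w|^\nu)$ for all $|w|\ge R_0$. Fix $z_0$ with $\Im z_0<-C_1-2$ and $\Im z_0<\Im z(x)-2$ for all $x\in\bigcup_kK_k$. For $|z-z_0|<1$ the function
\[
B_j(z)=\int_{R_0}^\infty e^{-izw^\nu}g(w)w^j\,dw=\int b_j(x,z-z(x))\,d\mu(x)
\]
satisfies $|B_j(z)|\le e^{-cT}C^{|j|+1}|j|!$.

There is a loop at $z_0$ in $\C\setminus\bigcup_k z(K_k)$ with winding number $\nu$ around $z(K_1)$ and $0$ around the other $z(K_k)$: go to a Jordan curve in $z(Y_1)$ surrounding $z(K_1)$, traverse it $\nu$ times, and return. The function $B_j$ continues along this loop, and it is bounded by $C^{|j|+1}|j|!$ on a fixed chain of discs. Applying the three circles theorem along the chain, we find that the value at $z_0$ of the continued branch is also at most $e^{-cT}C^{|j|+1}|j|!$, with new constants independent of $j$. By \eqref{eq:monodromy}, the difference of the two values gives
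\[
\Big|\oint_{|w|=R_0}G(w)w^j\,dw\Big|\le e^{-cT}C^{|j|+1}|j|!,\qquad G(w)=e^{-iz_0w^\nu}g_1(w),\quad j\in\Z .
\]

Consider the Laurent series of $G$ on the circle $|w|=4R_0$, and let $J=\theta T/\log T$ with small fixed $\theta>0$. By the last estimate, the terms of index $|j|\le J$ contribute at most $e^{-cT}$. By Cauchy's estimates on $|w|=2R_0$ and $|w|=8R_0$, the other terms contribute at most $C2^{-J}$. Hence $\log|g_1|\le-cT/\log T$ on this circle, and Lemma \ref{lem:propagation} applies to $g_1$.
\end{proof}

\section{Runge type approximation theorems in two variables}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to treat small $\varepsilon$ and to obtain the error $C\varepsilon\|f\|_{L,r_1+1}$. Let $Y_1,\ldots,Y_l$ be the components of $Y$ that meet $K$. They are simply connected by Lemma \ref{lem:cone}. Fix $\delta>0$ with $K'=K+\overline B(0,\delta)\subseteq Y$. Let $L$ be the union of $K'$ and the compact sets that Proposition \ref{prop:connected} assigns to the sets $K'\cap Y_k$. We may assume that $\|f\|_L=1$.

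\textsc{Step 1:} \emph{Reduction to bounded frequencies.} Let $R=1+\max_{x\in K}|x|$. By Proposition \ref{prop:connected} and \eqref{eq:FPbound}, there are $u_k\in\E_P(\R^2)$ with
\[
\|f-u_k\|_{K'\cap Y_k,r_1}\le\varepsilon\|f\|_{L,r_1+1}
\]
that have representations \eqref{eq:FP} with $\sum_{i,j}\int e^{R|\Im\zeta|}\,d|\mu_{ij}|\le C\varepsilon^{-s}$. Let $\chi\ge0$ be a Gevrey function of order $2$ with support in $\overline B(0,1)$ and integral $1$, and put $\chi_\varepsilon=\varepsilon^{-2}\chi(\cdot/\varepsilon)$. For $\varepsilon<\delta$,
\[
\|f-u_k*\chi_\varepsilon\|_{K\cap Y_k,r_1}\le C\varepsilon\|f\|_{L,r_1+1}.
\]
The function $(x_2^jE_\zeta)*\chi_\varepsilon$ is a linear combination of the $x_2^{j'}E_\zeta$, $j'\le j$, with coefficients bounded by $C\exp(|\Im\zeta|-c|\varepsilon\zeta|^{1/2})$. This yields a representation \eqref{eq:FP} of $u_k*\chi_\varepsilon$. Let $v_k$ be its part with
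\[
|\zeta|\le\lambda,\qquad\lambda=\varepsilon^{-1}\log^3(1/\varepsilon).
\]
The discarded part has seminorm $\|\cdot\|_{K,r_1}$ at most $C\varepsilon^{-s-r_1}\exp(-c\log^{3/2}(1/\varepsilon))\le\varepsilon$. The measures representing $v_k$ have total variation at most $C\varepsilon^{-s}$. Define $v\in\E(Y)$ to be $v_k$ on $Y_k$ and $0$ on the other components. Then
\[
\|f-v\|_{K,r_1}\le C\varepsilon\|f\|_{L,r_1+1},\qquad\|v\|_{K,r_1}\le C\lambda^{r_1}\varepsilon^{-s}.
\]

\textsc{Step 2:} \emph{Duality.} Let $B=\{h\in\E_P(\R^2)\,;\,\|h\|_{M,r_2}\le1\}$. Let $\phi$ be a linear functional on $\E(Y)$ dominated by $\|\cdot\|_{K,r_1}$, and put $\|\phi\|_*=\sup_{h\in B}|\langle\phi,h\rangle|$. Then $\phi=\sum_k\phi_k$, where $\phi_k$ is a sum of derivatives of order at most $r_1$ of measures on $K\cap Y_k$ with total variation at most $1$. By hypothesis (ii), Proposition \ref{prop:separation} applies to each factor $Q_i$ and the distributions $x_2^j\phi_k$, $j<m_i$. Let $q$ work for all of them and put $T=\lambda\log^{q+1}\lambda$, so that $T/\log^qT\ge\lambda$ for small $\varepsilon$. Choose $C_0$ with $\|x_2^jE_\zeta\|_{M,r_2}\le e^{C_0T}$ for $|\zeta|\le T$ and all relevant $j$.

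Suppose that $\|\phi\|_*\le e^{-(C_0+1)T}$. Since $x_2^jE_\zeta\in\E_P(\R^2)$ for $\zeta\in V_i$ and $j<m_i$, we get $|\langle x_2^j\phi,E_\zeta\rangle|\le e^{-T}$ for these $j$ and $\zeta$ with $|\zeta|\le T$. Proposition \ref{prop:separation} yields $|\langle\phi_k,x_2^jE_\zeta\rangle|\le e^{-\lambda}$ for $|\zeta|\le\lambda$. Therefore $|\langle\phi,v\rangle|\le C\varepsilon^{-s}e^{-\lambda}\le\varepsilon$. If instead $\|\phi\|_*>e^{-(C_0+1)T}$, then $|\langle\phi,v\rangle|\le\|v\|_{K,r_1}\le e^T\le e^{(C_0+2)T}\|\phi\|_*$. In both cases
\[
|\langle\phi,v\rangle|\le\varepsilon+\Lambda\|\phi\|_*,\qquad\Lambda=e^{(C_0+2)T}.
\]
By the Hahn--Banach theorem, there is $h_\varepsilon\in\Lambda B$ with $\|v-h_\varepsilon\|_{K,r_1}\le2\varepsilon$. As $T\le C\varepsilon^{-1}\log^{q+4}(1/\varepsilon)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:B} shows that (ii) implies (i). Suppose that (ii) fails for a factor $Q$ and components $Y_1,\ldots,Y_l$. Take the $f_k$ from Proposition \ref{prop:obstruction}. By \eqref{eq:division}, $\sum f_k=\check Q(D)\varphi$ for some $\varphi\in\E'(\R^2)$. Then $\supp\check P(D)\varphi\subseteq Y$, and Lemma \ref{lem:locating}, applied to $X$, gives $\varphi\in\E'(X)$. If $\supp\varphi$ were contained in $Y$, we would have $f_1=\check Q(D)(1_{Y_1}\varphi)$, and $f_1$ would annihilate all $E_\zeta$ with $\zeta\in V$. This is not the case, so (i) fails by Proposition \ref{prop:treves}.
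\end{proof}

\begin{example}\label{ex:cost}
Let $P(D)=\partial_1\partial_2+1$ and $Y=(-1,1)\times\big((-1,1)\cup(1,3)\big)$. The symbol is irreducible and the line $x_2=1$ splits the two components, so Theorem \ref{thm:B} applies. Let $K=[0,\frac12]\times\{0,2\}$ and $M=[0,\frac12]\times[0,2]$. For $N\in\N$ put $\sigma=1/(2N)$, $\lambda=\pi/\sigma$ and $\varepsilon=1/(4\lambda)$. Let $f=0$ on the lower component and $f=\exp(i\lambda x_1+i(x_2-2)/\lambda)$ on the upper one. Then $f\in\E_P(Y)$, and $\|f\|_L\le1$ and $\varepsilon\|f\|_{L,1}\le\frac14$ for every compact $L\subseteq Y$.

Let $h\in\E_P(\R^2)$ satisfy $\|f-h\|_K\le\frac14$, and let $\Delta$ be the forward difference with step $\sigma$ in $x_1$. Since $\Delta^Nf(0,2)=(-2)^N$, we have $|\Delta^Nh(0,2)|\ge\frac34\,2^N$. On the other hand, $\Delta\partial_2h(x)=-\int_0^\sigma h(x_1+s,x_2)\,ds$, so
\[
|\partial_2^j\Delta^Nh(0,x_2)|\le2^{N-j}\sigma^j\max_{0\le x_1\le1/2}|h(x_1,x_2)|,\qquad j\le N .
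\]
Taylor's formula in $x_2$ at $x_2=0$ gives $|\Delta^Nh(0,2)|\le2^N\big(\frac14e^\sigma+\sigma^N\|h\|_M/N!\big)$. Hence
\[
\|h\|_M\ge\tfrac14N!\,(2N)^N\ge\exp\big(c\,\varepsilon^{-1}\log(1/\varepsilon)\big)
\]
for large $N$. Thus $q\ge1$ is necessary, whatever the choice of $L$.
\end{example}

\section{The wave operator in several spatial variables}\label{sec:wave}

In this section we prove Theorem \ref{thm:C} by means of Proposition \ref{prop:treves} with $X=\R^{1+n}$. We put $\pi_\pm(t,r)=t\pm r$ and denote by $U'$ the mirror image of $U\subseteq\R^2$ under $r\mapsto-r$. A component $U$ of $Y^*$ either meets the axis $r=0$, in which case $U=U'$, or lies on one side of it. The light lines through a point bound four closed quadrants, called future, past, right and left. We identify radial functions with even functions of $r$. A point $(t,x)$ is said to lie \emph{over} $(t,\pm|x|)$.

\begin{proof}[Proof of Theorem \ref{thm:C}, \textup{(ii)} $\Rightarrow$ \textup{(i)}]
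Let $\varphi\in\D(\R^{1+n})$ with $\supp\Box\varphi\subseteq Y$. Put $K=\{(t,\pm|x|)\,;\,(t,x)\in\supp\Box\varphi\}$ and choose $\delta>0$ with $K+B(0,\delta)\subseteq Y^*$. For a spherical harmonic $H$ of degree $\ell$, the function
\[
\Phi(t,r)=r^{-\ell}\int_{S^{n-1}}\varphi(t,r\omega)H(\omega)\,d\omega
\]
is smooth, compactly supported and even in $r$. We regard it as a radial function on $\R^{1+N}$, $N=n+2\ell$, where the wave operator acts as $\Box_N=\partial_t^2-\partial_r^2-(N-1)r^{-1}\partial_r$. Then $F=\Box_N\Phi$ is supported in $K$. As $\delta$ does not depend on $H$, it suffices to show that $\Phi=0$ on $B(z,\delta)$ for every $z\notin Y^*$. Since $\Box_N$ is injective on test functions, this follows from the next two claims.

\textsc{Auxiliary Claim 1:} \emph{For every component $U$ of $Y^*$ there is a radial $\Phi_U\in\D(\R^{1+N})$ with $\Box_N\Phi_U=1_{U\cup U'}F$.}

\emph{Proof of auxiliary claim 1.} We only need to consider the finitely many components that meet $K$. Let $\nu=N/2-1$. If $U=U'$, put
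\[
g_U(\tau)=\iint_{U\cap\{r>0\}}F(t,r)e^{it\tau}(r\tau)^{-\nu}J_\nu(r\tau)\,r^{N-1}\,dr\,dt .
\]
If $U\subseteq\{r>0\}$, define $g_U$ and $g_{U'}$ for $\Re\tau>0$ by the same integral over $U$, with $J_\nu$ replaced by the halved Hankel functions $\frac12H^{(1)}_\nu$ and $\frac12H_\nu^{(2)}$, respectively. For a family $\mathcal U$ of components, put $g_{\mathcal U}=\sum_{U\in\mathcal U}g_U$. If $\mathcal U$ is invariant under the reflection, $g_{\mathcal U}$ is entire. Up to a constant, it is the Fourier transform of the corresponding part of $F$ on the light cone. So $g_{\mathcal U}=0$ for the family of all components, and by \eqref{eq:division} we must show that $g_{\{U,U'\}}=0$ for each $U$.

By the standard bounds for Bessel and Hankel functions \cite[\S\S3.31, 7.2]{Watson},
\[
|g_U(\tau)|\le C\max_{s\in I_U}e^{-s\Im\tau},\qquad\Re\tau\ge1,
\]
for some compact interval $I_U\subseteq\pi_+(U)$. Suppose that $g_{\mathcal U}=0$ and that the line $\pi_+=c$ misses all members of $\mathcal U$. Let $h$ be the sum of the $g_U$ over the members in $\{\pi_+>c\}$. It equals minus the sum over the others, so $|e^{-ic\tau}h(\tau)|\le Ce^{-\eta|\Im\tau|}$ on $\Re\tau\ge1$ for some $\eta>0$. A non-zero bounded holomorphic function on a half-plane has a convergent logarithmic integral over the boundary. Therefore
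\begin{equation}\label{eq:cut}
\sum_{U\in\mathcal U,\ U\subseteq\{\pi_+>c\}}g_U=0 .
\end{equation}
For odd $n$ the intervals $\pi_+(U)$ are pairwise disjoint, and \eqref{eq:cut} gives $g_U=0$ for all $U$.

Let $n$ be even, so that $\nu\in\N_0$. Let $\mathcal U$ be reflection invariant with $g_{\mathcal U}=0$. Suppose that a light line through $(c,0)$, and hence both of them, misses all its members. The quadrants at $(c,0)$ divide $\mathcal U$ into subfamilies $\mathcal U_f,\mathcal U_p,\mathcal U_r,\mathcal U_l$. Put $\mathcal U_e=\mathcal U_r\cup\mathcal U_l$. By \eqref{eq:cut}, $g_{\mathcal U_r}=-g_{\mathcal U_f}$, which is entire. But $H_\nu^{(1)}(\sigma)-\frac{2i}\pi J_\nu(\sigma)\log\sigma$ is meromorphic on $\C$, hence so is $g_{\mathcal U_r}-\frac i\pi g_{\mathcal U_e}\log\tau$. This forces $g_{\mathcal U_e}=0$. Another application of \eqref{eq:cut} gives $g_{\mathcal U_f}=g_{\mathcal U_p}=0$.

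The claim follows by induction once we show that, unless $\mathcal U=\{U,U'\}$ for some $U$, the number $c$ can be chosen so that two of the invariant families $\mathcal U_f,\mathcal U_p,\mathcal U_e$ are non-empty. Take a light line that splits $\mathcal U$. If it does not serve, then $\mathcal U=\mathcal U_e$ and $\mathcal U_r$ has at least two members. These are split by a line $\pi_+=c'$ with $c'>c$, or by a line $\pi_-=c'$ with $c'<c$. This line also misses $\mathcal U_l$. With respect to $(c',0)$, some members of $\mathcal U_r$ lie in the right quadrant and the others in the past or future quadrant. So $c'$ serves.

\textsc{Auxiliary Claim 2:} \emph{$\Phi_U=0$ on $B(z,\delta)$ for every $z\notin U\cup U'$.}

\emph{Proof of auxiliary claim 2.} First let $U=U'$. We may assume that $z=(t_0,r_0)$ with $r_0\ge0$. By Lemma \ref{lem:cone}, some quadrant at $z$ misses $U$. The corresponding quadrant at any point of $B(z,\delta)$ then misses $K\cap U$. If it is the future or the past quadrant, the claim follows from the finite speed of propagation in $\R^{1+N}$. If it is the right quadrant, we use that $\Box_N$ is a planar operator with smooth coefficients on $\{r>0\}$ which is hyperbolic in the direction of $r$. This gives $\Phi_U=0$ on $B(z,\delta)\cap\{r>0\}$, and hence on $B(z,\delta)$ by symmetry. If it is the left quadrant, its mirror image misses $U$ too, so $U\subseteq\{|t-t_0|>r_0+|r|\}$. As $U$ is connected, the future or the past quadrant then misses $U$.

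Now let $U\subseteq\{r>0\}$. By (ii), a light line splits $\{U,U'\}$, so $U\subseteq\{r>|t-c|\}$ for some $c$. By the finite speed of propagation, $\Phi_U$ vanishes near the axis. After changing the coefficient $(N-1)/r$ near $r\le0$, we see that $1_{\{r>0\}}\Phi_U\in\D(\R^2)$ solves an equation with smooth coefficients, principal part $\partial_t^2-\partial_r^2$ and right side $1_UF$. For such an equation all four quadrants are domains of dependence, and Lemma \ref{lem:cone} again gives the claim.
\end{proof}

For the converse in even dimensions, we need to move the tail of a wave into $Y$. We use the fact that the range of a bounded operator between Hilbert spaces keeps finite codimension under compact perturbations.

\begin{lemma}\label{lem:tail}
Let $n$ be even. Let $Z$ be a union of components of $Y^*$ such that $\pi_+(Z)$ and $\pi_-(Z)$ are intervals, and let $a,b\in Z$. There are $s\in\R$, an $O(n)$-invariant open neighborhood $\Omega$ of the set of points over the segment $[a,b]$, and a subspace $\D_0$ of finite codimension in the space of radial functions in $\D(\Omega)$, with the following property. For each $\psi\in\D_0$ there is $\varphi_\psi\in\E'(\R^{1+n})\cap H^s(\R^{1+n})$ with $\supp(\Box\varphi_\psi-\psi)\subseteq Y$.
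\end{lemma}

\begin{proof}
\textsc{Case 1:} $\pi_+(Z)\cap\pi_-(Z)=\emptyset$. After a reflection, $\pi_+(Z)$ lies to the right of $\pi_-(Z)$. We use the coordinates $(u,v)=(\pi_+,\pi_-)$. Choose a finite union $K\subseteq Z$ of closed coordinate squares, with $a,b$ in its interior, such that $I_\pm=\pi_\pm(K)$ are intervals. The rectangle $R=I_+\times I_-$ lies in $\{r>0\}$. Let $\Omega$ be the set of points over its interior. Conjugation by $r^{(n-1)/2}$ turns $\frac14\Box_n$ into $\partial_u\partial_v+W$, with $W$ smooth on $\{r>0\}$.

For $h\in L^2(R)$, extended by zero, put $\mathcal Ih(u,v)=\int_{-\infty}^u\int_{-\infty}^vh$. This is a compact Volterra operator on $L^2(R)$. So for $f\in L^2(R)$ the equation $h+W\mathcal Ih=f$ on $R$ has a unique solution, and $f\mapsto h-f$ is compact. Define
\[
Tf=\Big(\int h\,dv,\int h\,du\Big)\in L^2(I_+)\oplus L^2(I_-).
\]
If $Tf=0$, then $\mathcal Ih$ is a continuous function supported in $R$, and $(\partial_u\partial_v+W)\mathcal Ih=f$ on $\R^2$.

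Up to a compact operator, $T$ equals $T_0f=(\int f\,dv,\int f\,du)$. If $I\times J\subseteq K$ is a square and $\phi\in L^2(I)$ has mean zero, then $T_0(\phi\otimes1_J)=(|J|\phi,0)$. The same holds with the variables interchanged. Hence $T_0(L^2(K))$, and with it $T(L^2(K))$, has finite codimension. For $\psi$ in a subspace of finite codimension, we thus find $f\in L^2(K)$ with $T(\psi-f)=0$. Undoing the conjugation proves the lemma with $s=0$.

\textsc{Case 2:} $\pi_+(Z)\cap\pi_-(Z)\ne\emptyset$. Now $\pi_+(Z\cup Z')$ is an interval. For radial $f\in\E'(\R^{1+n})$, let $Gf\in\E'(\R)$ be the push-forward of $f$ under $(t,x)\mapsto t+x_1$. The map $G$ commutes with convolution in $t$. By \eqref{eq:division}, $Gf=0$ implies $f\in\Box\E'(\R^{1+n})$.

Let $z=(t_0,r_0)$ with $r_0>0$, and let $\delta>0$. We construct a radial distribution $f_z$, supported over $B(z,\delta)$, such that
\begin{equation}\label{eq:almostdelta}
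Gf_z-\delta_{\pi_+(z)}\in L^\infty(\R),\qquad\supp Gf_z\subseteq[t_0-r_0-\delta,\,t_0+r_0].
\end{equation}
Let $\beta\ge0$ be a non-zero test function supported close to $r_0$. Average the normalized surface measures of the spheres $\{t=\pi_+(z)-r,\ |x|=r\}$ with the weight $\beta(r)\,dr$. The image under $G$, written in the variable $y=\pi_+(z)-t-x_1$, is
\[
c\,y_+^{\alpha}\int\beta(r)r^{2-n}(2r-y)_+^{\alpha}\,dr=y_+^\alpha A(y),\qquad\alpha=\frac{n-3}2 .
\]
Here $A$ is smooth, $A(0)>0$, and $A(y)=0$ for $y\ge2\max\supp\beta$. Convolve in $t$ with $\chi_0(t)(-t)_+^{-\alpha-2}$, where $\chi_0$ has small support and equals $1$ near $0$. The convolution $y_+^{\alpha+j}*y_+^{-\alpha-2}$ is a non-zero multiple of $\delta_0$ for $j=0$, and a multiple of $y_+^{j-1}$ for $j\ge1$ \cite[Section 3.2]{H1}. By Taylor expansion of $A$, the result is a non-zero multiple of $\delta_0$ plus a bounded function near $y=0$, and it is smooth elsewhere. After normalization we get \eqref{eq:almostdelta}. For $r_0<0$, time reversal gives $f_z$ with $Gf_z-\delta_{\pi_+(z)}\in L^\infty$ and $\supp Gf_z\subseteq[t_0-|r_0|,\,t_0+|r_0|+\delta]$.

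Choose a reflection invariant finite union $K\subseteq Z\cup Z'$ of closed discs such that $a,b\in K$ and $I=\pi_+(K)$ is an interval. Fix $\delta>0$ with $K+\overline B(0,3\delta)\subseteq Y^*$. Take a reflection invariant finite set of points of $K$ off the axis such that every point of $I$ has distance less than $\delta$ from one of their images under $\pi_+$. Add two more points: shift a point with the largest value of $\pi_+$ by $\delta$ into the future, and one with the smallest value by $\delta$ into the past. Call the resulting set $S$, and let $[s_0,s_1]$ be the convex hull of $\pi_+(S)$. Then $\supp Gf_z\subseteq[s_0,s_1]$ for all $z\in S$, and the intervals $\pi_+(z)+[-\delta,\delta]$, $z\in S$, cover $I'=[s_0-\delta,s_1+\delta]$. Consequently
\[
L^2(-\delta,\delta)^S\to L^2(I'),\qquad(\phi_z)\mapsto\sum_{z\in S}\phi_z*Gf_z,
\]
is a compact perturbation of a surjection, and its range has finite codimension.

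Let $\Omega=\{(t,x)\,;\,t\pm|x|\in\operatorname{int}I'\}$. It contains the points over $[a,b]$, and $G\psi\in L^2(I')$ for radial $\psi\in\D(\Omega)$. Let $\D_0$ consist of those $\psi$ for which $G\psi$ lies in the above range. For such $\psi$ we have $\psi-\sum\phi_z*_tf_z=\Box\varphi_\psi$ with $\varphi_\psi\in\E'$, and the sum is supported in $Y$. The sum belongs to a Sobolev space independent of $\psi$, hence so does $\varphi_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, \textup{(i)} $\Rightarrow$ \textup{(ii)}]
Suppose that (ii) fails. Then some light line contains points $a,b\in Y^*$ and a point $z\notin Y^*$ between them. For even $n$, we may moreover assume that $a,b$ belong to a set $Z$ as in Lemma \ref{lem:tail}. Indeed, take for $Z$ a component that meets a light line in a disconnected set, or the union of a family that is not split. In the latter case two members have overlapping images under $\pi_+$.

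Let $(c,0)$ be the point where the line meets the axis, and let $u$ be the solution of $\Box u=0$ with Cauchy data $(0,\delta_0)$ at $t=c$. Its singular support is the cone $\Gamma=\{|t-c|=|x|\}$. Let $\chi$ be a radial test function that equals $1$ near the set of points over $[a,b]$. If its support is sufficiently close to this set, then $\Gamma\cap\supp d\chi\subseteq Y$. Fix a point $\tilde z\notin Y$ over $z$.

If $n$ is odd, then $\supp u=\Gamma$ by Huygens' principle. So $\supp\Box(\chi u)\subseteq Y$ and $\tilde z\in\supp\chi u$, and (i) fails.

Let $n$ be even. Take $s,\Omega,\D_0$ from Lemma \ref{lem:tail} and arrange that $\supp\chi\subseteq\Omega$. Let $\theta\in\D(Y)$ be radial and equal to $1$ near $\Gamma\cap\supp d\chi$. For a polynomial $p$ in one variable,
\[
\psi_p=(1-\theta)\Box\big(\chi\,p(\partial_t)u\big)
\]
is a radial function in $\D(\Omega)$ that depends linearly on $p$. Hence there is $p\neq0$ with $\deg p\ge-s$ and $\psi_p\in\D_0$. The distribution $\varphi=\chi\,p(\partial_t)u-\varphi_{\psi_p}$ has compact support, and $\supp\Box\varphi\subseteq Y$. If $\varphi$ vanished near $\tilde z$, then $p(\partial_t)u$ would be in $H^s$ there. Since $\Box u=0$ and $\partial_t$ is elliptic on the characteristic set of $\Box$, this would give $u\in L^2$ near $\tilde z$. But inside each half of the cone $u$ is a non-zero multiple of $((t-c)^2-|x|^2)^{(1-n)/2}$, which is not square integrable near any point of $\Gamma$. Thus $\tilde z\in\supp\varphi$, and (i) fails by Proposition \ref{prop:treves}.
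\end{proof}

\end{document}
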